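\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Commutative QF-1 rings are pseudo-Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
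A ring is QF-1 if all of its faithful modules have the double centralizer property, and Thrall's problem asks for an internal description of these rings.
We solve the problem for commutative rings, with no finiteness assumption: a commutative ring is QF-1 if and only if it is pseudo-Frobenius (PF), that is, an injective cogenerator over itself.
This was known for artinian, noetherian and perfect rings.
We also show that a left PF ring is right QF-1 only if it is right PF.
Consequently, the QF-1 property is not left-right symmetric.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Nesbitt and Thrall proved that every faithful module over a quasi-Frobenius algebra is \emph{balanced}, meaning that it has the double centralizer property \cite{NT}.
Thrall gave the name QF-1 to algebras with this property, found that they need not be quasi-Frobenius, and asked for an internal characterization of them \cite{Thr}.
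Among rings without chain conditions, the basic examples of QF-1 rings are the pseudo-Frobenius (PF) rings of Azumaya, Osofsky and Utumi \cite{Azu,Oso,Utu}.
Over a PF ring every faithful module is a generator, and generators are always balanced.

For commutative rings, the question is whether there are any other examples.
Floyd showed that there are none among finite dimensional algebras \cite{Flo}.
His theorem was extended to artinian rings by Camillo \cite{Cam} and Dickson--Fuller \cite{DF}, to noetherian rings by Ringel \cite{Rin}, and to perfect rings by Tachikawa \cite{Tac}.
In each of these cases the ring turns out to be artinian.
Osofsky's example of a commutative PF ring which is not noetherian \cite{Oso} shows that the general case must be of a different nature.
Sekiyama studied trivial extensions of valuation rings, a class containing that example. He proved that such a ring has nonzero socle if it is QF-1, and that it is PF under additional conditions \cite{Sek}.
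To our knowledge, the question has remained open for arbitrary commutative rings.
We answer it here, and obtain a result on noncommutative rings by the same method.

\begin{mainthm}[Theorems~\ref{thm_comm}, \ref{thm_sides}, Corollary~\ref{cor_asym}]
The following assertions hold.
\begin{enumerate}
\item[\textnormal{(1)}] A commutative ring is QF-1 if and only if it is PF.
\item[\textnormal{(2)}] A left PF ring is right QF-1 if and only if it is right PF.
\item[\textnormal{(3)}] There exists a left QF-1 ring which is not right QF-1.
\end{enumerate}
\end{mainthm}

A commutative ring $R$ can fail to be PF in three ways. We treat them in the order of the table below, and in each case construct a faithful module which is not balanced.

\begin{center}
\medskip
\begin{tabular}{|l|l|c|}\hline
Obstruction & Modules used & Place\\ \hline
a simple module does not embed in $R$ & quotients of direct limits & \S\ref{ssec_socle}\\
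Baer's test fails on a finitely generated ideal & one or two relations & \S\S\ref{ssec_one}, \ref{ssec_two}\\
Baer's test fails only on other ideals & modules built on a tree & \S\ref{sec_infinite}\\ \hline
\end{tabular}
\medskip
\end{center}

Our main tool is a pair of modules which become Hom-orthogonal after factoring out the homomorphisms whose images are annihilated by a fixed nonzero ideal.
For a finitely generated ideal, the pair consists of two small modules, and the orthogonality depends on the commutativity of $R$.
In the remaining case, the pair consists of modules of cardinality at most $(2^{|R|})^+$, and commutativity is not needed.
All arguments take place in ZFC.

Several ingredients are classical.
Testing the double centralizer property by maps from the top of a module to its socle goes back to Morita \cite{Mor} and Camillo \cite{Cam}.
The modules of Subsection~\ref{ssec_one} are variants of those used in \cite{Cam,DF,Rin} to show that the socle is simple.
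The prediction argument in Section~\ref{sec_infinite} is an elementary form of Shelah's Black Box \cite{She}, which Corner and G\"obel used to prescribe endomorphism algebras \cite{CG}.
We give it in full, since our ring has no distinguished topology and our modules are not torsion-free.

Section 1 collects definitions and a criterion for a module not to be balanced.
Sections 2 and 3 deal with finitely generated ideals and with arbitrary ideals, respectively, and can be read independently.
The main theorem is deduced in Section 4.

\subsection*{Notation and convention}
Rings are associative with $1\neq 0$.
Modules are right modules unless stated otherwise, and homomorphisms are written on the left.
Over a commutative ring we write scalars on either side.
An \emph{ideal} is a two-sided ideal.
The annihilator and the socle of a module $M$ are denoted by $\ann M$ and $\soc M$.

\section{Preliminary}\label{sec_pre}

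\subsection{Balanced modules and PF rings}
We begin with the classes of rings under consideration.

\begin{definition}
Let $R$ be a ring.
\begin{enumerate}
\item An $R$-module $M$ is \emph{balanced} if every additive map $M\to M$ which commutes with all elements of $\End_R(M)$ is the multiplication by an element of $R$.
\item $R$ is \emph{right QF-1} if every faithful right $R$-module is balanced.
\item $R$ is \emph{right PF} if $R_R$ is an injective cogenerator. Equivalently, $R_R$ is injective and contains a copy of every simple right module.
\end{enumerate}
The left-handed notions are defined symmetrically.
\end{definition}

As in \cite{Cam,Sek}, the definition of QF-1 refers to all faithful modules, finitely generated or not.
We use two standard facts.

\begin{proposition}\label{prop_PF}
Let $R$ be a ring.
\begin{enumerate}
\item[\textnormal{(1)}] \cite[Thm.~17.8]{AF} Every generator of the category of $R$-modules is balanced.
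\item[\textnormal{(2)}] \cite{Azu,Oso,Utu}, \cite[Thm.~1.56]{NY} The following are equivalent: $R$ is right PF; every faithful right module is a generator; $R$ is semiperfect and right self-injective with essential right socle.
\end{enumerate}
In particular, every right PF ring is right QF-1.
\end{proposition}

\subsection{Orthogonality with respect to an ideal}

\begin{definition}
Let $\fa$ be an ideal of $R$.
Two modules $M_1$ and $M_2$ are \emph{$\fa$-orthogonal} if the image of every homomorphism $M_1\to M_2$ and of every homomorphism $M_2\to M_1$ is annihilated by $\fa$.
\end{definition}

\begin{lemma}\label{lem_orth}
Let $M_1$ and $M_2$ be $\fa$-orthogonal.
\begin{enumerate}
\item[\textnormal{(1)}] For $s\in\fa$, the map $\gamma(m_1,m_2)=(m_1s,0)$ commutes with every endomorphism of $M_1\oplus M_2$.
\item[\textnormal{(2)}] If $\fa\neq0$ and both modules are faithful, then $R$ is not right QF-1.
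\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write an endomorphism $\varphi$ as a matrix with entries $\varphi_{ij}\colon M_j\to M_i$.
We have $\varphi_{12}(m_2)s=0$ and $\varphi_{21}(m_1)s=0$.
Hence both $\gamma\varphi$ and $\varphi\gamma$ send $(m_1,m_2)$ to $(\varphi_{11}(m_1)s,0)$.

(2) Take $s\neq0$, so that $\gamma\neq0$.
If $\gamma$ were the multiplication by $r$, then $M_2r=0$ would give $r=0$.
Thus the faithful module $M_1\oplus M_2$ is not balanced.
\end{proof}

\subsection{Extendable homomorphisms}\label{ssec_ext}
Let $I$ be a right ideal and $f\colon I\to R$ a homomorphism.
We call $f$ \emph{extendable} if there is $a\in R$ with $f(r)=ar$ for all $r\in I$.
The ring $R$ is \emph{right F-injective} if this holds whenever $I$ is finitely generated.
By Baer's criterion, $R$ is right self-injective if it holds for all $I$.

We attach two objects to $f$. The first is the left ideal
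\[
L(f):=\{u\in R\mid \text{the map }r\mapsto uf(r)\text{ is extendable}\},
\]
which is proper exactly when $f$ is not extendable.
The second is the module
\[
X_f:=(R\oplus R)/\{(f(r),-r)\mid r\in I\}.
\]
Let $e$ and $\theta$ be the classes of $(1,0)$ and $(0,1)$. They generate $X_f$ and satisfy
\begin{equation}\label{eq_X}
\theta r=ef(r)\quad(r\in I),\qquad\qquad ex=0\ \Longrightarrow\ x=0\quad(x\in R).
\end{equation}
In particular, $X_f$ is faithful.

\section{Finitely generated ideals}\label{sec_finite}
\emph{Throughout this section, $R$ is a commutative QF-1 ring.}
Our goal is the following statement.

\begin{theorem}\label{thm_finite}
The ring $R$ has the following properties.
\begin{enumerate}
\item[\textnormal{(1)}] The annihilator of each maximal ideal is a simple module.
\item[\textnormal{(2)}] $R$ is F-injective.
\end{enumerate}
\end{theorem}

We fix a maximal ideal $\fm$ and put $\Sigma:=\{r\in R\mid \fm r=0\}$.

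\subsection{A reduction to the socle}\label{ssec_socle}
Call a module $N$ \emph{$\Sigma$-faithful} if $\Sigma\cap\ann N=0$.
The QF-1 property has the following consequence for these modules, which need not be faithful.

\begin{proposition}\label{prop_socle}
Let $N$ be a $\Sigma$-faithful module, and let $\gamma$ be a central element of $\End_R(N)$ with $\fm\gamma=0$.
Then $\gamma$ is the multiplication by an element of $\Sigma$.
\end{proposition}

The proof makes $N$ faithful by adding a summand which does not interact with $\gamma$.

\begin{lemma}\label{lem_U}
There exists a module $U$ with the following properties.
\begin{enumerate}
\item[\textnormal{(1)}] $\fm U=U$, and no nonzero element of $U$ is annihilated by $\fm$.
\item[\textnormal{(2)}] If $r\neq0$ and $Rr\cap\Sigma=0$, then $rU\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (1) is preserved by direct sums, so it is enough to treat a single element $r$ as in (2).
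No nonzero multiple of $r$ is annihilated by $\fm$.
Hence we can choose $c_1,c_2,\ldots\in\fm$ successively so that $rc_1c_2\cdots c_n\neq0$ for all $n$.
Let $V$ be the direct limit of
\[
R\xrightarrow{c_1}R\xrightarrow{c_3}R\xrightarrow{c_5}\cdots .
\]
Then $\fm V=V$.
Let $x_0\in rV$ be the image of the element $r$ of the first term, and put $x_n:=c_2c_4\cdots c_{2n}x_0$.
By the choice of the $c_i$, every $x_n$ is nonzero.

By Zorn's lemma there is a submodule $V'$ which is maximal among those containing none of the $x_n$. Put $U:=V/V'$.
Then $\fm U=U$ and $rU\neq0$.
Every nonzero submodule of $U$ contains the class of some $x_n$, and $c_{2n+2}x_n=x_{n+1}\notin V'$.
So no nonzero submodule of $U$ is annihilated by $\fm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_socle}]
If $0\neq r\in\ann N$, then $Rr\cap\Sigma=0$, and so $rU\neq0$.
Thus $N\oplus U$ is faithful.
By Lemma~\ref{lem_U}(1), we have $\gamma g=0$ for all $g\colon U\to N$ and $h\gamma=0$ for all $h\colon N\to U$.
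Therefore $\gamma\oplus0$ is central in $\End_R(N\oplus U)$, and it is the multiplication by some $u\in R$.
The ideal $\fm u$ annihilates $N\oplus U$, so $u\in\Sigma$.
\end{proof}

Let $A:=R_\fm$, and let $\fn$ be its maximal ideal.

\begin{corollary}\label{cor_socle}
We have $\Sigma\neq0$, and the map $R\to A$ restricts to an isomorphism $\Sigma\to\soc A$.
\end{corollary}
\begin{proof}
If $\Sigma=0$, then $R/\fm$ is $\Sigma$-faithful, and its identity map contradicts Proposition~\ref{prop_socle}.
Elements outside $\fm$ act bijectively on $\Sigma$, so $\Sigma$ embeds in $\soc A$.
In particular, $A$ is $\Sigma$-faithful.
For surjectivity, apply Proposition~\ref{prop_socle} to the multiplication on $A$ by an element of $\soc A$.
\end{proof}

From now on we identify $\Sigma$ with $\soc A$.
Every $R$-linear map between $A$-modules is $A$-linear.
We may therefore apply Proposition~\ref{prop_socle} to an $A$-module $N$ and a central element of $\End_A(N)$ annihilated by $\fn$.

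\subsection{Modules with one relation}\label{ssec_one}
If $r_1,\dots,r_n$ is a minimal generating set of an ideal of $A$, then all coefficients of any relation $\sum c_ir_i=0$ lie in $\fn$.
This strongly restricts the endomorphisms of the module considered below.

\begin{lemma}\label{lem_one}
Let $r_1,\dots,r_n$ be a minimal generating set of an ideal of $A$, with $n\geq2$.
For each $i$ there is $c\in A$ such that $0\neq cr_i\in\Sigma$ and $cr_j=0$ for all $j\neq i$.
\end{lemma}
\begin{proof}
We may assume $i=1$. Since $n\geq 2$, all $r_j$ lie in $\fn$.
Let $v\in A^n$ be the column with entries $r_1,\dots,r_n$, put $N:=A^n/Av$, and let $z_1,\dots,z_n$ be the standard generators of $N$.
The assertion says that $uz_1=0$ for some nonzero $u\in\Sigma$.
Suppose that there is no such $u$. Then $N$ is $\Sigma$-faithful.

An endomorphism $\varphi$ of $N$ is induced by a matrix $P$ with $Pv=av$ for some $a\in A$.
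Each row of $P-a$ is a relation among the $r_j$, and so has its entries in $\fn$.
Thus $\varphi=a+\nu$ with $\nu(N)\subseteq\fn N$.

Fix $0\neq s\in\Sigma$. Define $\gamma\in\End_A(N)$ by $\gamma(z_2)=sz_1$ and $\gamma(z_j)=0$ for $j\neq2$; this is well defined because $sr_2=0$.
We have $\fn\gamma=0$, and hence $\gamma\nu=0$.
We also have $\nu\gamma(N)\subseteq s\nu(N)=0$.
So $\gamma$ is central, and by Proposition~\ref{prop_socle} it is the multiplication by some $u\in\Sigma$.
Now $uz_1=\gamma(z_1)=0$ gives $u=0$, whereas $\gamma(z_2)=sz_1\neq0$.
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop_simple}
Fix $0\neq s\in\Sigma$.
\begin{enumerate}
\item[\textnormal{(1)}] $\Sigma=As$, and every nonzero ideal of $A$ contains $s$.
\item[\textnormal{(2)}] If $r_1,\dots,r_n$ is a minimal generating set of a nonzero ideal, then there are $c_1,\dots,c_n\in A$ with $c_ir_j=\delta_{ij}s$.
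\item[\textnormal{(3)}] Every homomorphism from a finitely generated ideal of $A$ to $\Sigma$ is extendable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $r\neq0$ and $s\notin Ar$.
As $As$ is simple, we have $As\cap Ar=0$, so $s,r$ is a minimal generating set.
Lemma~\ref{lem_one} gives $c$ with $cs\neq0$ and $cr=0$.
The first condition makes $c$ a unit, which contradicts the second.
Hence every nonzero ideal contains $s$, and $As$ is the only simple ideal.

(2) For $n=1$ this follows from (1). For $n\geq2$, multiply the elements given by Lemma~\ref{lem_one} by suitable units.

(3) In the notation of (2), a homomorphism sending $r_i$ to $g_is$ is the multiplication by $\sum g_ic_i$.
\end{proof}

\subsection{A construction of orthogonal modules}\label{ssec_two}
We now remove the restriction on the image in Proposition~\ref{prop_simple}(3).

\begin{proposition}\label{prop_local}
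The ring $A$ is F-injective.
\end{proposition}
\begin{proof}
Suppose that $I$ is a finitely generated ideal and that $f\colon I\to A$ is not extendable.
Let $r_1,\dots,r_n$ be a minimal generating set of $I$ and put $f_i:=f(r_i)$.
Let $X:=X_f$, and let $Y$ be the $A$-module with generators $e',z_1,\dots,z_n$ and the two relations
\begin{equation}\label{eq_Y}
\sum_i r_iz_i=0,\qquad \sum_i f_iz_i=se'.
\end{equation}

We first compute $sX$ and $sY$.
Since $s\in I$ and $f(s)\in\Sigma=As$, we have $sX=Ase\neq0$.
Multiplying the first relation by the element $c_i$ of Proposition~\ref{prop_simple}(2) gives $sz_i=0$. Hence $sY=Ase'$.
If $se'$ were zero, there would be $p,q\in A$ with
\[
se'=p\sum_i r_iz_i+q\Bigl(\sum_i f_iz_i-se'\Bigr)
\]
in the free module on $e',z_1,\dots,z_n$.
Then $s=-qs$, so $q$ is a unit and $f_i=-q^{-1}pr_i$ for all $i$.
As $f$ is not extendable, we conclude that $sY\neq0$.

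Let $\psi\colon Y\to X$ be a homomorphism, and write $\psi(z_i)=\alpha_ie+\beta_i\theta$.
By \eqref{eq_X}, the first relation in \eqref{eq_Y} gives $\sum(\alpha_ir_i+\beta_if_i)=0$.
The second one then gives
\[
\psi(se')=\Bigl(\sum_i\alpha_if_i\Bigr)e+\Bigl(\sum_i\beta_if_i\Bigr)\theta
=\sum_i\alpha_i(f_ie-r_i\theta)=0.
\]

Let $\varphi\colon X\to Y$ be a homomorphism. Write $\varphi(e)\equiv ue'$ and $\varphi(\theta)\equiv\alpha e'$ modulo $\sum Az_i$.
Since $Y/\sum Az_i\cong A/\Sigma$, we have $uf(r)-\alpha r\in\Sigma$ for all $r\in I$.
By Proposition~\ref{prop_simple}(3), the map $r\mapsto uf(r)-\alpha r$ is extendable.
Thus $u\in L(f)\subseteq\fn$, and $\varphi(se)=sue'=0$.

We have shown that $X$ and $Y$ are $\Sigma$-orthogonal.
By Lemma~\ref{lem_orth}(1), the endomorphism $\gamma=s\oplus0$ of the $\Sigma$-faithful module $X\oplus Y$ is central.
By Proposition~\ref{prop_socle}, it is the multiplication by an element of $\Sigma$.
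This element annihilates $Y$, so it is zero, because $\Sigma$ is simple and $sY\neq0$.
This contradicts $sX\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_finite}]
Assertion (1) follows from Corollary~\ref{cor_socle} and Proposition~\ref{prop_simple}(1).
For (2), let $I$ be a finitely generated ideal of $R$ and $f\colon I\to R$ a homomorphism.
For each maximal ideal $\fm$, the localization $f_\fm$ is extendable by Proposition~\ref{prop_local}.
Clearing denominators on finitely many generators of $I$, we find an element of $L(f)$ outside $\fm$.
Hence $L(f)=R$.
\end{proof}

\section{Arbitrary ideals}\label{sec_infinite}
\emph{In this section the ring $R$ need not be commutative.}
We show how to pass from finitely generated right ideals to all right ideals.

\begin{theorem}\label{thm_infinite}
Let $R$ be a right F-injective ring satisfying the following condition.
\begin{enumerate}
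\item[\textnormal{(S)}] For every proper left ideal $L$, there is an ideal $\fa$ which is simple as a right module and satisfies $L\fa=0$.
\end{enumerate}
If $R$ is not right self-injective, then there are a nonzero ideal $\fa$ and two faithful $\fa$-orthogonal modules.
In particular, $R$ is then not right QF-1.
\end{theorem}

The theorem will be deduced from the next proposition, whose proof occupies Subsections~\ref{ssec_tree} and \ref{ssec_choice}.

\begin{proposition}\label{prop_box}
Let $\lambda$ be an infinite regular cardinal, let $(I_\xi)_{\xi<\lambda}$ be an ascending chain of right ideals with union $I$, and let $f\colon I\to R$ be a homomorphism.
Let $\fa$ be a nonzero ideal. Assume the following.
\begin{enumerate}
\item[\textnormal{(1)}] For each $\xi<\lambda$ there is $a_\xi\in R$ with $f(r)=a_\xi r$ for all $r\in I_\xi$.
\item[\textnormal{(2)}] $\fa\subseteq I_0$ and $L(f)\fa=0$.
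\end{enumerate}
Then there exist two faithful $\fa$-orthogonal modules.
\end{proposition}

\subsection{Modules built on a tree}\label{ssec_tree}
Put $\mu:=|R|+\lambda$ and $\kappa:=(2^\mu)^+$.
The cardinal $\kappa$ is regular and $|\beta|^\lambda\leq 2^\mu$ for all $\beta<\kappa$. Hence $\kappa^\lambda=\kappa$.
The set $\{\delta<\kappa\mid\cf\delta=\lambda\}$ is stationary in $\kappa$, that is, it meets every closed unbounded subset.
Every stationary subset of $\kappa$ contains two disjoint stationary subsets \cite[Ch.~8]{Jec}.
We fix disjoint stationary sets $S_1,S_2$ consisting of ordinals of cofinality $\lambda$.

For a sequence $h\colon\zeta\to\kappa$ with $\zeta\leq\lambda$, we call $\ell(h):=\zeta$ its \emph{length} and
\[
\|h\|:=\sup\{h(\xi)+1\mid\xi<\zeta\}<\kappa
\]
its \emph{height}.
A \emph{node} is a sequence of length less than $\lambda$, and $T$ denotes the set of nodes.
A \emph{branch} is a strictly increasing sequence of length $\lambda$.
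For $i=1,2$, let $\B_i$ be the set of branches with height in $S_i$.

Consider the modules
\[
W:=\Bigl\{w\in\prod_{t\in T}R/I_{\ell(t)}\ \Big|\ |\supp w|\leq\lambda\Bigr\},\qquad
W_0:=\{w\in W\mid |\supp w|<\lambda\},
\]
and put $\Omega:=X_f\oplus W$. Note that $|\Omega|\leq\kappa$.
By the support and the coordinates of an element of $\Omega$ we mean those of its component in $W$.

For a node or a branch $h$, let $v_h\in W$ have coordinate $1+I_\xi$ at the restriction $h|_\xi$ for every $\xi<\ell(h)$, and coordinate zero elsewhere.
Then $v_t\in W_0$ for $t\in T$. For every branch $b$ we have
\begin{equation}\label{eq_trunc}
v_br=v_{b|_\xi}r\quad\text{and}\quad\theta r=ea_\xi r\qquad(r\in I_\xi).
\end{equation}

Suppose that coefficients $\varepsilon_b\in\{0,1\}$ are given for all $b\in\B_1\cup\B_2$.
Put $y_b:=\theta\varepsilon_b+v_b$. For $i=1,2$ and $\delta<\kappa$, define submodules of $\Omega$ by
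\[
N_i:=eR+W_0+\sum_{b\in\B_i}y_bR,\qquad
N_i^\delta:=eR+W_0+\sum_{b\in\B_i,\ \|b\|<\delta}y_bR.
\]
Both $N_i$ are faithful, since they contain $e$.
As $\fa$ is a two-sided ideal contained in $I_0$, we have $W\fa=0$ and $\theta\fa=ea_0\fa\subseteq e\fa$. Therefore
\begin{equation}\label{eq_Na}
N_i\fa=e\fa.
\end{equation}

We shall twice read off coefficients in the following way. Let
\begin{equation}\label{eq_form}
z=e\alpha+w+\sum_{k=1}^n y_{b_k}p_k\qquad(w\in W_0,\ \ \alpha,p_k\in R)
\end{equation}
with distinct branches $b_1,\dots,b_n$.
Since $\lambda$ is regular, the lengths of the nodes in $\supp w$ are bounded below $\lambda$.
So, for all sufficiently large $\xi<\lambda$, the nodes $b_k|_\xi$ are distinct and lie outside $\supp w$.
For such $\xi$, \emph{the coordinate of $z$ at $b_k|_\xi$ is $p_k+I_\xi$}.

The next two lemmas hold for any choice of the $\varepsilon_b$.

\begin{lemma}\label{lem_nosol}
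Let $z,m\in N_i$ satisfy $zr=mf(r)$ for all $r\in I$. Then $m\fa=0$.
\end{lemma}
\begin{proof}
Allowing zero coefficients, write $z$ as in \eqref{eq_form} and $m=e\alpha'+w'+\sum y_{b_k}q_k$ with the same branches.
Fix a $\xi$ which is sufficiently large for both expressions.
Comparing coordinates at $b_k|_\xi$ gives $p_kr-q_kf(r)\in I_\xi$ for all $r\in I$.
Put $p:=\sum\varepsilon_{b_k}p_k$ and $q:=\sum\varepsilon_{b_k}q_k$, so that $pr-qf(r)\in I_\xi$.
Comparing components in $X_f$ and using \eqref{eq_trunc}, we obtain
\begin{align*}
0&=e\bigl(\alpha r-\alpha'f(r)\bigr)+\theta\bigl(pr-qf(r)\bigr)\\
&=e\bigl((\alpha+a_\xi p)r-(\alpha'+a_\xi q)f(r)\bigr)
\end{align*}
for all $r\in I$.
By \eqref{eq_X}, the element $u:=\alpha'+a_\xi q$ belongs to $L(f)$.
For $x\in\fa$ we have $Wx=0$ and $qx\in I_\xi$. Hence $mx=e\alpha'x+\theta qx=eux=0$.
\end{proof}

\begin{lemma}\label{lem_closed}
Let $\delta\in\kappa\setminus S_i$ and $z\in N_i$.
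Assume that, for each $r\in I$, all nodes in $\supp(zr)$ have height less than $\delta$.
Then there is $z'\in N_i^\delta$ with $z'r=zr$ for all $r\in I$.
\end{lemma}
\begin{proof}
Write $z$ as in \eqref{eq_form}, and consider an index $k$ with $\|b_k\|\geq\delta$.
Since $\delta\notin S_i$, we have $\|b_k\|>\delta$.
So the node $b_k|_\xi$ has height at least $\delta$ for sufficiently large $\xi$.
For one such $\xi$, the assumption gives $p_kr\in I_\xi$ for all $r\in I$.
By \eqref{eq_trunc},
\[
y_{b_k}p_kr=\bigl(ea_\xi\varepsilon_{b_k}+v_{b_k|_\xi}\bigr)p_kr\qquad(r\in I).
\]
The element in parentheses lies in $eR+W_0$.
We obtain $z'$ by substituting it for $y_{b_k}$ in \eqref{eq_form}, for each such $k$.
\end{proof}

\subsection{A choice of the coefficients}\label{ssec_choice}
Since $|\Omega|\leq\kappa$, there is a map $\pi\colon\kappa\to\Omega$ such that $\pi^{-1}(x)$ is unbounded in $\kappa$ for every $x\in\Omega$.
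We regard a branch $b$ as predicting that a homomorphism sends $e$ to $\pi(b(0))$, and $v_{b|_\xi}$ to $\pi(b(\xi))$ for $\xi>0$.
For $\varepsilon\in\{0,1\}$, consider the following system of equations in one unknown $z$:
\[
\mathrm{E}(b,\varepsilon)\colon\qquad zr=\pi(b(0))\,\varepsilon f(r)+\pi(b(\xi))\,r\qquad(0<\xi<\lambda,\ r\in I_\xi).
\]

We define $\varepsilon_b$ by recursion on $\|b\|$.
Let $\{i,j\}=\{1,2\}$, $b\in\B_i$ and $\delta=\|b\|$.
The module $N_j^\delta$ involves only branches of smaller height, so it is already defined. Put
\begin{equation}\label{eq_choice}
\varepsilon_b:=
\begin{cases}
1&\text{if $\mathrm{E}(b,0)$ has a solution in $N_j^\delta$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
This determines $N_1$ and $N_2$.
The next lemma says that every homomorphism between them is predicted by some branch.

\begin{lemma}\label{lem_predict}
Let $\{i,j\}=\{1,2\}$ and let $\varphi\colon N_i\to N_j$ be a homomorphism.
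There is $b\in\B_i$ with the following properties.
\begin{enumerate}
\item[\textnormal{(1)}] $\pi(b(0))=\varphi(e)$, and $\pi(b(\xi))=\varphi(v_{b|_\xi})$ for $0<\xi<\lambda$.
\item[\textnormal{(2)}] For every $\xi<\lambda$, all nodes in $\supp\pi(b(\xi))$ have height less than $\|b\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x_t:=\varphi(v_t)$ for a nonempty node $t$, and $x_\emptyset:=\varphi(e)$.
For $t\in T$ and $\beta<\kappa$, choose an ordinal $g(t,\beta)\in\pi^{-1}(x_t)$ which exceeds $\beta$, $\|t\|$ and the heights of all nodes in $\supp x_t$.
This is possible because $|\supp x_t|\leq\lambda<\kappa$ and $\kappa$ is regular.

For $\eta<\kappa$ there are at most $2^\mu$ nodes of height at most $\eta$. Hence
\[
G(\eta):=\sup\{g(t,\beta)\mid\|t\|\leq\eta,\ \beta\leq\eta\}<\kappa.
\]
The ordinals $\delta<\kappa$ satisfying $G(\eta)<\delta$ for all $\eta<\delta$ form a closed unbounded set.
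Choose such a $\delta$ in $S_i$, and let $(\delta_\xi)_{\xi<\lambda}$ be a cofinal sequence in $\delta$.
Define recursively
\[
b(\xi):=g(b|_\xi,\delta_\xi)\qquad(\xi<\lambda).
\]
If all values of $b|_\xi$ are less than $\delta$, then $\|b|_\xi\|<\delta$ because $\cf\delta=\lambda$, and so $b(\xi)<\delta$.
Thus $b$ is a strictly increasing sequence in $\delta$, and it is cofinal since $b(\xi)>\delta_\xi$.
So $\|b\|=\delta$ and $b\in\B_i$.
Properties (1) and (2) hold by the choice of $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_box}]
We know that $N_1$ and $N_2$ are faithful.
Let $\{i,j\}=\{1,2\}$ and let $\varphi\colon N_i\to N_j$ be a homomorphism.
Take $b$ as in Lemma~\ref{lem_predict}, and put $\delta:=\|b\|$ and $z:=\varphi(y_b)$.
For $0<\xi<\lambda$ and $r\in I_\xi$, we have
\[
zr=\varphi\bigl(e\varepsilon_bf(r)+v_{b|_\xi}r\bigr)=\pi(b(0))\,\varepsilon_bf(r)+\pi(b(\xi))\,r.
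\]
Thus $z$ solves $\mathrm{E}(b,\varepsilon_b)$, and all nodes in $\supp(zr)$ have height less than $\delta$.
Since $\delta\notin S_j$, Lemma~\ref{lem_closed} shows that $\mathrm{E}(b,\varepsilon_b)$ has a solution in $N_j^\delta$.
By \eqref{eq_choice}, this is impossible if $\varepsilon_b=0$.

Hence $\varepsilon_b=1$, and $\mathrm{E}(b,0)$ has a solution $z_0\in N_j$.
Subtracting the two systems gives
\[
(z-z_0)r=\varphi(e)f(r)\qquad(r\in I).
\]
Lemma~\ref{lem_nosol} yields $\varphi(e)\fa=0$, and then $\varphi(N_i)\fa=0$ by \eqref{eq_Na}.
So $N_1$ and $N_2$ are $\fa$-orthogonal.
\end{proof}

It remains to find a chain of right ideals to which the proposition applies.

\begin{proof}[Proof of Theorem~\ref{thm_infinite}]
Among the homomorphisms $f'\colon I'\to R$ which are not extendable, choose one for which $I'$ has a generating set $(r_\beta)_{\beta<\nu}$ of the least possible cardinality $\nu$.
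As $R$ is right F-injective, $\nu$ is infinite.
Apply (S) to the proper left ideal $L(f')$ to obtain $\fa$.

Put $I:=I'+\fa$. Since $\fa$ is simple as a right module, either $I=I'$ or $I=I'\oplus\fa$.
In both cases $f'$ extends to a homomorphism $f\colon I\to R$.
We have $L(f)\subseteq L(f')$, so $L(f)\fa=0$.

Let $\lambda:=\cf\nu$, take an increasing cofinal sequence $(\nu_\xi)_{\xi<\lambda}$ in $\nu$, and put
\[
I_\xi:=\fa+\sum_{\beta<\nu_\xi}r_\beta R.
\]
These right ideals have union $I$, and each is generated by fewer than $\nu$ elements.
By the minimality of $\nu$, the restriction of $f$ to each $I_\xi$ is extendable.
Now apply Proposition~\ref{prop_box} and Lemma~\ref{lem_orth}(2).
\end{proof}

\begin{remark}
In this proof $\lambda\leq\nu\leq|R|$. Hence the two modules have cardinality at most $(2^{|R|})^+$.
\end{remark}

\section{Relation to pseudo-Frobenius rings}\label{sec_PF}
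We now apply Theorem~\ref{thm_infinite} to two classes of rings.

\subsection{Commutative rings}
The following theorem solves Thrall's problem in the commutative case.

\begin{theorem}\label{thm_comm}
For a commutative ring $R$, the following conditions are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $R$ is QF-1.
\item[\textnormal{(ii)}] $R$ is PF.
\item[\textnormal{(iii)}] $R$ is a finite product of local self-injective rings with nonzero socle.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii):
By Theorem~\ref{thm_finite}, the ring $R$ is F-injective and the annihilator of each maximal ideal $\fm$ is isomorphic to $R/\fm$.
Thus $R$ satisfies (S) and contains a copy of every simple module.
By Theorem~\ref{thm_infinite}, it is self-injective.

(ii) $\Rightarrow$ (i): This is contained in Proposition~\ref{prop_PF}.

(ii) $\Leftrightarrow$ (iii):
A commutative PF ring is semiperfect, and hence a finite product of local rings.
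A finite product is PF if and only if each factor is.
A local ring is PF if and only if it is self-injective with nonzero socle.
\end{proof}

\begin{remark}
A noetherian self-injective ring is quasi-Frobenius, and so is a commutative perfect PF ring \cite{Oso}.
Thus Theorem~\ref{thm_comm} recovers the fact that noetherian or perfect commutative QF-1 rings are quasi-Frobenius \cite{Rin,Tac}.
It also shows that the QF-1 trivial extensions studied in \cite{Sek} are injective cogenerators without any additional condition.
\end{remark}

\subsection{One-sided PF rings}
For a left PF ring, the hypotheses of Theorem~\ref{thm_infinite} hold automatically up to Morita equivalence.

\begin{theorem}\label{thm_sides}
A left PF ring is right QF-1 if and only if it is right PF.
\end{theorem}

A semiperfect ring is \emph{basic} if its quotient by the Jacobson radical is a finite product of division rings.
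The following facts are standard (see \cite{NY}), and we include their short proofs.

\begin{lemma}\label{lem_basic}
A basic left PF ring $R$ is right F-injective, satisfies \textnormal{(S)}, and contains a copy of every simple right module.
\end{lemma}
\begin{proof}
Let $f\colon\sum_{i=1}^nr_iR\to R$ be a homomorphism, and consider the left module $P:=R^n/R(r_1,\dots,r_n)$.
A homomorphism $P\to R$ has the form $(x_i)\mapsto\sum x_ic_i$ with $\sum r_ic_i=0$.
It therefore annihilates the class of $(f(r_1),\dots,f(r_n))$.
Since ${}_RR$ is a cogenerator, this class is zero, which means that $f$ is extendable.

Let $\fm$ be a maximal left ideal. As $R$ is basic, $\fm$ is two-sided, and hence so is $\fa_\fm:=\{x\in R\mid\fm x=0\}$.
This ideal is nonzero because $R/\fm$ embeds in ${}_RR$.
For $x,x'\in\fa_\fm$ with $x\neq0$, there is a homomorphism $Rx\to R$ sending $x$ to $x'$.
Left self-injectivity gives $x'\in xR$.
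Thus $\fa_\fm$ is simple as a right module, and (S) holds.

An isomorphism $\fa_\fm\to\fa_{\fm'}$ of right modules is extendable. Its existence therefore gives $\fa_{\fm'}\subseteq R\fa_\fm=\fa_\fm$, and so $\fm=\fm'$.
The number of isomorphism classes of simple right modules is finite and equals the number of maximal ideals.
Hence the $\fa_\fm$ represent all of these classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sides}]
The `if' part follows from Proposition~\ref{prop_PF}.
Let $R$ be left PF but not right PF.
Since $R$ is semiperfect, it has an idempotent $e_0$ such that $Re_0R=R$ and $R_0:=e_0Re_0$ is basic \cite[\S27]{AF}.
The PF property on either side is Morita invariant, so $R_0$ is left PF but not right PF.
By Lemma~\ref{lem_basic}, $R_0$ is not right self-injective and Theorem~\ref{thm_infinite} applies to it.
We obtain a nonzero ideal $\fa_0$ of $R_0$ and two faithful $\fa_0$-orthogonal $R_0$-modules.

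The functor $M\mapsto Me_0$ is an equivalence from $R$-modules to $R_0$-modules, and $M$ is faithful if and only if $Me_0$ is.
Moreover, $M$ is annihilated by $\fa:=R\fa_0R$ if and only if $Me_0$ is annihilated by $\fa_0$.
Since an equivalence preserves images, there are two faithful $\fa$-orthogonal $R$-modules.
By Lemma~\ref{lem_orth}(2), $R$ is not right QF-1.
\end{proof}

\begin{corollary}\label{cor_asym}
There exists a left QF-1 ring which is not right QF-1.
\end{corollary}
\begin{proof}
Dischinger and M\"uller constructed a left PF ring which is not right PF \cite{DM}.
It is left QF-1 by the left-handed version of Proposition~\ref{prop_PF}, and it is not right QF-1 by Theorem~\ref{thm_sides}.
\end{proof}

This ring is not artinian, and we make no claim about the symmetry of the QF-1 property for artinian rings.

\subsection{An example}
Finitely presented modules cannot replace the large modules of Section~\ref{sec_infinite}, even over a commutative local ring with simple essential socle.

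\begin{example}
Let $p$ be a prime, let $E$ be the Pr\"ufer $p$-group, and let $R:=\mathbb{Z}_{(p)}\ltimes E$ be the trivial extension.
The ideals of $R$ form a chain, so every finitely presented module is a finite direct sum of cyclic modules \cite{War}.
If the module is faithful, then one of these summands is isomorphic to $R$.
Hence every finitely presented faithful module is a generator, and is balanced.

On the other hand, let $f\colon E\to R$ be the multiplication by a $p$-adic integer outside $\mathbb{Z}_{(p)}$.
It is extendable on each of the ideals $I_n:=\{x\in E\mid p^{n+1}x=0\}$, but not on their union $E$.
Proposition~\ref{prop_box}, with $\lambda=\aleph_0$ and $\fa=I_0$, gives a faithful module $N_1\oplus N_2$ which is not balanced.
\end{example}

\end{document}
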